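# Semiclassical measures of harmonic oscillators: a short proof by counting lattice points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaiz and Macià characterized the semiclassical measures of eigenfunctions of a harmonic oscillator with arbitrary frequencies. We give a short, elementary proof. Both directions follow from one formula for moments. Each admissible measure is realized by an explicit sum of Hermite functions whose coefficients have equal modulus. The proof uses no coherent states, stationary phase or pseudodifferential calculus. The construction also allows the eigenspaces to be prescribed in advance.

## 1. Introduction

Write $\mathbb N=\{0,1,2,\dots\}$ and $\mathbf 1=(1,\dots,1)$. For $\omega\in(0,\infty)^d$, let
$$
\widehat H_\hbar=\frac12\sum_{j=1}^d\omega_j(-\hbar^2\partial_{x_j}^2+x_j^2)\qquad\text{on }L^2(\mathbb R^d).
$$
Identify $\mathbb R^{2d}$ with $\mathbb C^d$ by $z=(x+i\xi)/\sqrt2$. The classical Hamiltonian is $H=\omega\cdot I$, where $I(z)=(|z_1|^2,\dots,|z_d|^2)$.

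Choose a basis $v_1,\dots,v_q$ of the $\mathbb Q$-span of $\omega_1,\dots,\omega_d$, and write $\omega=\sum_n v_n\nu_n$ with $\nu_n\in\mathbb Q^d$. Put
$$
Ru=(v_n\,\nu_n\cdot u)_{1\le n\le q}\quad(u\in\mathbb R^d),\qquad \mathcal H=R\circ I,\qquad \Sigma=\mathcal H\big(H^{-1}(1)\big).
$$
Then $H=\sum_n\mathcal H_n$, and the Hamiltonian flow of $\mathcal H_n$ multiplies $z_j$ by $e^{-itv_n\nu_{n,j}}$. Call a measure *invariant* if all $q$ flows preserve it.

A probability measure $\mu$ on $\mathbb R^{2d}$ is a *semiclassical measure* if, along some sequence $\hbar\to0$, there are normalized eigenfunctions $\psi_\hbar$ of $\widehat H_\hbar$, with eigenvalues tending to $1$, whose Wigner functions
$$
W_\hbar(x,\xi)=\int_{\mathbb R^d}\psi_\hbar\Big(x-\frac{\hbar y}2\Big)\overline{\psi_\hbar\Big(x+\frac{\hbar y}2\Big)}\,e^{i\xi\cdot y}\,\frac{dy}{(2\pi)^d}
$$
converge to $\mu$ in $\mathcal S'(\mathbb R^{2d})$.

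**Theorem 1** (Arnaiz–Macià [1]). *A probability measure is a semiclassical measure if and only if it is invariant and supported in $\mathcal H^{-1}(E)$ for some $E\in\Sigma$.*

### Previous work

The isotropic case $\omega=\mathbf 1$ is due to Arnaiz [2]. Studnia [3] gave another proof of that case using unitary symmetry. Eigenfunctions concentrating on a single periodic orbit appear in [4, 5].

To my knowledge, the only previous proof for general $\omega$ is that of [1]. It follows the scheme of Jakobson and Zelditch [6]: realize the measure on each minimal torus, show that different tori do not interfere, and apply the Krein–Milman theorem. Most of the work lies in the first step. There, a common eigenvalue is selected using Frobenius numbers, and a coherent state is averaged over the flows. The average is analysed by stationary phase, with a separate reduction where $d\mathcal H$ loses rank. Averaged coherent states are also the method of the recent related work [7].

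### What is new

We prove Theorem 1 by writing down the eigenfunction for an arbitrary admissible $\mu$ directly, in formula (9). This removes the main steps of the earlier proof.

- Counting points in a box replaces stationary phase, and the normalization is exact.
- All indices lie in one lattice coset by construction, so no Frobenius numbers are needed.
- One translation of the indices handles all degenerate tori, so the rank of $d\mathcal H$ plays no role.
- The whole measure is realized at once. We need no Krein–Milman theorem, no orthogonality lemma for singular measures, and no closedness of the set of limits.

Sections 2 and 3 contain the entire proof. The remainder estimate for single tori in [1, Lemma 1] is not part of Theorem 1, and we neither use nor reprove it.

Section 4 adapts the construction to give a refinement that is not in [1].

**Theorem 2.** *Let $\hbar\to0$ along a sequence, and let $\kappa_\hbar\in\mathbb N^d$ satisfy $R(\hbar\kappa_\hbar)\to E\in\Sigma$. Every invariant probability measure on $\mathcal H^{-1}(E)$ is the limit, along the whole sequence, of the Wigner functions of normalized eigenfunctions with the prescribed eigenvalues $\hbar\,\omega\cdot(\kappa_\hbar+\frac12\mathbf 1)$.*

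Two ingredients are borrowed. Identifying Wigner measures by normally ordered moments is standard in mean-field theory [8]; we prove the simple case that we need. Each inner sum in (9) is a lattice version of a Pegg–Barnett phase state [9]. Related superpositions of degenerate modes are used in physics to localize waves on periodic orbits [10, 11].

## 2. Moments

### The resonance lattice

Let $L=\{m\in\mathbb Z^d:\omega\cdot m=0\}$. The $v_n$ are independent over $\mathbb Q$, and $\ker R$ is defined by the rational equations $\nu_n\cdot u=0$. Hence
$$
L=\mathbb Z^d\cap\ker R,\qquad \operatorname{span}_{\mathbb R}L=\ker R. \tag{1}
$$
The $n$-th flow multiplies $z^\alpha\bar z^\beta$ by $e^{-itv_n\nu_n\cdot(\alpha-\beta)}$. By (1) and the Weierstrass approximation theorem, a compactly supported probability measure $\mu$ is therefore invariant if and only if
$$
\int z^\alpha\bar z^\beta\,d\mu=0\qquad\text{whenever }\alpha-\beta\notin L. \tag{2}
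$$

### Two textbook facts

Inner products are antilinear in the first variable. Let $A_j=(x_j+\hbar\partial_{x_j})/\sqrt2$. We use the following facts; see [12, Chapter 1] and [13].

**(a)** The Hermite functions $e_k$, $k\in\mathbb N^d$, form an orthonormal basis, and
$$
\widehat H_\hbar e_k=\hbar\,\omega\cdot(k+\tfrac12\mathbf 1)\,e_k,\qquad A^\alpha e_k=\sqrt{p_\alpha(k)}\;e_{k-\alpha}.
$$
Here $p_\alpha(k)=\hbar^{|\alpha|}\prod_j k_j(k_j-1)\cdots(k_j-\alpha_j+1)$, which vanishes unless $k-\alpha\in\mathbb N^d$.

Thus the eigenfunctions are exactly the nonzero finite sums $\sum c_ke_k$ whose indices lie in a single coset of $L$. We set $c_k=0$ for all other $k\in\mathbb Z^d$.

**(b)** For $w\in\mathbb C^d$, put $T=\sum_j\bar w_jA_j$. The Wigner function of such a sum $\psi_\hbar$ has Fourier transform
$$
\begin{aligned}
F_\hbar(w)&:=\int e^{i(\bar w\cdot z+w\cdot\bar z)}W_\hbar\,dx\,d\xi\\
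&=\langle\psi_\hbar,e^{i(T+T^*)}\psi_\hbar\rangle
=e^{-\hbar|w|^2/2}\langle e^{-iT}\psi_\hbar,e^{iT}\psi_\hbar\rangle .
\end{aligned}
$$
The last equality is the Baker–Campbell–Hausdorff formula for $[T,T^*]=\hbar|w|^2$. The series defining $e^{\pm iT}\psi_\hbar$ terminate.

### The moment formula

**Lemma.** *Let $\psi_\hbar=\sum c_ke_k$ be normalized eigenfunctions whose eigenvalues stay bounded as $\hbar\to0$, and let $\mu$ be a probability measure. Then $W_\hbar\to\mu$ in $\mathcal S'$ if and only if $\mu$ has compact support and, for all $\alpha,\beta\in\mathbb N^d$,*
$$
S_{\alpha\beta}:=\sum_{k\in\mathbb N^d} c_k\,\overline{c_{k-\alpha+\beta}}\;(\hbar k)^{(\alpha+\beta)/2}\;\longrightarrow\;\int z^\alpha\bar z^\beta\,d\mu. \tag{3}
$$

*Proof.* All $\omega_j$ are positive, so there is a constant $C$ with $\hbar k_j\le C^2$ whenever $c_k\ne0$. Put $m=\alpha-\beta$. By (a),
$$
M_{\alpha\beta}:=\langle A^\beta\psi_\hbar,A^\alpha\psi_\hbar\rangle=\sum_k c_k\overline{c_{k-m}}\sqrt{p_\alpha(k)\,p_\beta(k-m)} .
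$$
When $c_kc_{k-m}\neq0$, the quantity under the root is at most $C^{2|\alpha|+2|\beta|}$ and equals $(\hbar k)^{\alpha+\beta}+O_{\alpha,\beta}(\hbar)$. Since $\sum_k|c_kc_{k-m}|\le1$, we get
$$
|M_{\alpha\beta}|\le C^{|\alpha|+|\beta|},\qquad M_{\alpha\beta}-S_{\alpha\beta}\to0. \tag{4}
$$
By (b), $|F_\hbar|\le1$ and
$$
F_\hbar(w)=e^{-\hbar|w|^2/2}\sum_{\alpha,\beta}\frac{(i\bar w)^\alpha(iw)^\beta}{\alpha!\,\beta!}\,M_{\alpha\beta}. \tag{5}
$$

Suppose first that every $M_{\alpha\beta}$ has a limit $M^0_{\alpha\beta}$. By (4) and dominated convergence, $F_\hbar$ converges pointwise, and hence in $\mathcal S'$, to the smooth function $F$ given by the series in (5) with coefficients $M^0_{\alpha\beta}$. So $W_\hbar\to\mu$ if and only if $F$ is the characteristic function of $\mu$.

If $\mu$ has compact support and moments $M^0_{\alpha\beta}$, this follows by expanding the exponential. Conversely, a probability measure with the smooth characteristic function $F$ has moments of all orders, and differentiation at $0$ identifies them as $M^0_{\alpha\beta}$. The bounds $\int|z_j|^{2n}d\mu\le C^{2n}$ for all $n$ then force compact support.

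In general, (4) shows that every subsequence has a further subsequence along which all $M_{\alpha\beta}$ converge. The special case therefore implies the lemma. ∎

## 3. Proof of Theorem 1

### Necessity

Let $\mu$ be the semiclassical measure of $\psi_\hbar=\sum c_ke_k$. By the lemma, $\mu$ has compact support and (3) holds. The indices of $\psi_\hbar$ lie in one coset of $L$, so $S_{\alpha\beta}=0$ when $\alpha-\beta\notin L$. By (2), $\mu$ is invariant.

By (1), $R(\hbar k)$ takes a single value $E_\hbar$ on this coset. The case $\alpha=\beta$ of (3) gives, for every polynomial $g$,
$$
g(E_\hbar)=\sum_k|c_k|^2\,g\big(R(\hbar k)\big)\longrightarrow\int g(\mathcal H)\,d\mu .
$$
Taking $g$ linear shows that $E_\hbar$ has a limit $E$. Taking $g(y)=|y-E|^2$ then shows that $\mathcal H=E$ on $\operatorname{supp}\mu$. On this nonempty set, $H=\sum_nE_n=\lim\omega\cdot\hbar k=1$. Hence $E\in\Sigma$.

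### Sufficiency

Let $\mu$ be an invariant probability measure on the compact set $\mathcal H^{-1}(E)\subset H^{-1}(1)$. For any eigenfunction, both sides of (3) vanish when $\alpha-\beta\notin L$. It remains to construct normalized eigenfunctions, with eigenvalues tending to $1$, that satisfy (3) for $\alpha-\beta\in L$.

If $L=\{0\}$, then $R$ is injective, so $I$ has a constant value $a$ on $\operatorname{supp}\mu$. Take $\psi_\hbar=e_{\lfloor a/\hbar\rfloor}$, rounding each coordinate down. Its eigenvalue tends to $\omega\cdot a=1$, and $S_{\alpha\alpha}\to a^\alpha=\int z^\alpha\bar z^\alpha d\mu$, as required.

Now suppose that $L$ has a basis $b_1,\dots,b_r$ with $r\ge1$. For $0<\hbar\le1$, put $N=\lfloor\hbar^{-1/3}\rfloor$. Implied constants below are independent of $\hbar$, $s$ and $k$.

**Step 1: sample the measure.** Apply the strong law of large numbers to the countably many monomials. It gives points $\zeta_1,\zeta_2,\dots\in\operatorname{supp}\mu$ along which the averages of every monomial converge to its integral. Let $a_s=I(\zeta_s)$, and let $\theta_s\in\mathbb R^d$ list the arguments of the coordinates of $\zeta_s$, with $\arg0=0$. Then, for all $\alpha,\beta$,
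$$
\frac1N\sum_{s=1}^N e^{i(\alpha-\beta)\cdot\theta_s}\,a_s^{(\alpha+\beta)/2}\longrightarrow\int z^\alpha\bar z^\beta\,d\mu. \tag{6}
$$
Since $Ra_s=E$, we have $a_s-a_1\in\ker R$ and $\omega\cdot a_s=1$.

**Step 2: give each sample its own box.** Let
$$
B=\{t_1b_1+\dots+t_rb_r:\ t_i\in\{0,\dots,N-1\}\}.
$$
The translates of $B$ by distinct points of $NL$ are disjoint.

By (1), each point of $\ker R$ is within $O(N)$ of some $\ell\in NL$. It is therefore within $O(N^2)$ of the $N$ distinct points $\ell+tNb_1$, $0\le t<N$. So we can choose, one after another, *distinct* points $\ell_1,\dots,\ell_N\in NL$ with
$$
\ell_s=(a_s-a_1)/\hbar+O(N^2).
$$
Every point of $\lfloor a_1/\hbar\rfloor+\ell_s+B$ equals $a_s/\hbar+O(N^2)$, and $a_s$ has nonnegative coordinates. Hence, for a large fixed integer $D$, the boxes
$$
B_s=DN^2\mathbf 1+\lfloor a_1/\hbar\rfloor+\ell_s+B,\qquad 1\le s\le N, \tag{7}
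$$
lie in $\mathbb N^d$. They are disjoint, they lie in one coset of $L$, and
$$
\hbar k=a_s+O(\hbar^{1/3})\qquad\text{for }k\in B_s. \tag{8}
$$

**Step 3: sum over the boxes.** Define
$$
\boxed{\ \psi_\hbar=\frac1{\sqrt{N|B|}}\sum_{s=1}^N\ \sum_{k\in B_s}e^{ik\cdot\theta_s}\,e_k\ } \tag{9}
$$
This is a normalized eigenfunction. By (8), its eigenvalue is $1+O(\hbar^{1/3})$.

Fix $\alpha,\beta$ with $m=\alpha-\beta\in L$. Every term of $S_{\alpha\beta}$ is $O(1/(N|B|))$. For all but $O(|B|/N)$ of the points $k\in B_s$, the point $k-m$ also lies in $B_s$, and then
$$
c_k\overline{c_{k-m}}=\frac{e^{im\cdot\theta_s}}{N|B|}.
$$
The exceptional points of all $N$ boxes together contribute $O(1/N)$. By (8) and the uniform continuity of $a\mapsto a^{(\alpha+\beta)/2}$ on bounded subsets of $[0,\infty)^d$,
$$
S_{\alpha\beta}=\frac1N\sum_{s=1}^Ne^{im\cdot\theta_s}\,a_s^{(\alpha+\beta)/2}+o(1).
$$
With (6), this proves (3). The lemma gives $W_\hbar\to\mu$, and Theorem 1 is proved. ∎

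## 4. Prescribed eigenspaces: proof of Theorem 2

The coset $\kappa_\hbar+L$ is now fixed, so we cannot translate by $DN^2\mathbf 1$. Instead, we move the samples slightly into the relative interior of the polytope
$$
P=\{a\in[0,\infty)^d:Ra=E\}.
$$
Since $\omega\cdot\hbar\kappa_\hbar\to1$, the vectors $\hbar\kappa_\hbar$ are bounded. Their limit points lie in $P$, so
$$
\delta:=\operatorname{dist}(\hbar\kappa_\hbar,P)+\hbar^{1/3}\longrightarrow0.
$$

Let $J$ be the set of coordinates that vanish identically on $P$. By convexity, some $a^*\in P$ has $a_j^*>0$ for all $j\notin J$. Put
$$
V'=\{u\in\ker R:u_j=0\text{ for all }j\in J\},\qquad L'=V'\cap\mathbb Z^d\subset L.
$$
The rational subspace $V'$ is spanned by $L'$ and contains $P-P$.

Let $\mu$ be the given measure. If $L'=\{0\}$, then $P$ is a point, and $\psi_\hbar=e_{\kappa_\hbar}$ satisfies (3) for $\alpha=\beta$.

Otherwise, take samples as in Step 1. For small $\hbar$, set
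$$
a_s'=(1-\sqrt\delta)\,a_s+\sqrt\delta\,a^*\in P.
$$
Each vector $a'_s/\hbar-\kappa_\hbar$ is within $\delta/\hbar$ of $V'$. The selection in Step 2, with $L'$ in place of $L$, therefore gives disjoint boxes $B_s=\kappa_\hbar+\ell_s+B\subset\kappa_\hbar+L'$ on which
$$
\hbar k=a_s'+O(\delta)=a_s+O(\sqrt\delta).
$$
These boxes lie in $\mathbb N^d$ for small $\hbar$. Indeed, $k_j=\kappa_{\hbar,j}\ge0$ for $j\in J$, while $\hbar k_j\ge\sqrt\delta\,a^*_j-O(\delta)>0$ for $j\notin J$. Define $\psi_\hbar$ by (9). The computation in Step 3 applies to every $m\in L'$.

In both cases, $\psi_\hbar$ has the prescribed eigenvalue and (3) holds for $\alpha-\beta\in L'$. For $\alpha-\beta\notin L$, both sides of (3) vanish.

Finally, if $\alpha-\beta\in L\setminus L'$, then $\alpha_j+\beta_j>0$ for some $j\in J$. The right side of (3) vanishes because $z_j=0$ on $\operatorname{supp}\mu$. The left side is $O(\sqrt\delta)$ because $\hbar k_j=\hbar\kappa_{\hbar,j}\le\delta$ whenever $c_k\ne0$. The lemma completes the proof. ∎

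**Example.** Take $\omega=(1,2)$ and the periodic orbit $\{z_1=0\}\cap H^{-1}(1)$. A coherent state centred on this orbit involves only the functions $e_{(0,k_2)}$. Its projection onto every eigenspace with $k_1+2k_2$ odd is therefore zero. Theorem 2 shows that these eigenspaces nevertheless realize the uniform measure on the orbit.
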